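\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cy}{cy}

\title[The cyclic flats that give the rank of a set]{The cyclic flats
  that give the rank of a set in a polymatroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The rank of a set $A$ in a polymatroid can be written as a minimum
  over the cyclic flats.  Bonin, Chun, and Fife proved that the cyclic
  flats that attain this minimum form a sublattice in which all pairs
  are modular, and they found its two extreme members.  We give a short
  proof of their theorem from the rank axioms alone.  The idea is that
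  these cyclic flats are exactly the sets at which one can get stuck
  when, starting from $A$, one keeps adding spanned elements and
  removing coloops.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a finite set.  A \emph{polymatroid} on $E$ is a function
$\rho:2^E\to\mathbb{R}$ such that, for all $X,Y\subseteq E$,
\begin{enumerate}
\item $\rho(\emptyset)=0$,
\item $\rho(X)\leq\rho(Y)$ whenever $X\subseteq Y$, and
\item $\rho(X\cup Y)+\rho(X\cap Y)\leq\rho(X)+\rho(Y)$.
\end{enumerate}
Property (3) is \emph{submodularity}, and $(X,Y)$ is a \emph{modular
  pair} when it holds with equality.  A set $X$ is a \emph{flat} if
$\rho(X\cup i)>\rho(X)$ for each $i\in E-X$.  It is \emph{cyclic} if
$\rho(X)<\rho(X-i)+\rho(i)$ for each $i\in X$ of positive rank.  We
write $\mathcal{Z}_\rho$ for the set of cyclic flats, ordered by
inclusion.

For matroids, these are the usual flats and the unions of circuits, and
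the cyclic flats together with their ranks determine the matroid (see
\cite{BdM}).  Csirmaz \cite{Csirmaz} showed that the same is true of
polymatroids once the ranks of the elements are known.  To state his
formula, for $A,X\subseteq E$, set
$$\mu(X)=\sum_{i\in X}\rho(i)\qquad\text{and}\qquad
f_A(X)=\rho(X)+\mu(A-X).$$ The formula is
\begin{equation}\label{eq:rank}
  \rho(A)=\min\{f_A(Z)\,:\,Z\in\mathcal{Z}_\rho\}.
\end{equation}
Related formulas hold on more general lattices; see Byrne and Fulcher
\cite{BF} and Alfarano and Degen \cite{AD}.  Bonin, Chun, and Fife
\cite{BCF} studied the set
$$\mathcal{R}_\rho(A)=\{Z\in\mathcal{Z}_\rho\,:\,f_A(Z)=\rho(A)\}$$
of minimizers in Equation (\ref{eq:rank}).  The theorem that they single
out as their main new result \cite[Theorem 5.17]{BCF} says that
$\mathcal{R}_\rho(A)$ is a sublattice of $\mathcal{Z}_\rho$, gives its
bottom and top, and says that any two of its members are a modular pair.
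Their proof, the only one that we know of, draws on seven lemmas about
flats, cyclic sets, and the associated operators, on the strengthened
submodular inequality (PZ3) from Csirmaz's axioms for cyclic flats, and
on a term-by-term comparison of five sums.  We prove the whole theorem,
for all real-valued polymatroids, from two short lemmas.  We quote no
earlier result: Equation (\ref{eq:rank}) and the fact that
$\mathcal{Z}_\rho$ is a lattice come out of the argument.

In Section \ref{sec:steps}, we define two kinds of steps, each of which
changes a set by one element, and we show that $\mathcal{R}_\rho(A)$
consists of the sets at which a sequence of steps from $A$ can halt.
Our down steps are taken from Csirmaz \cite[Lemma 1 and Corollary
2]{Csirmaz}, who applies them to the closure of $A$ to find one member
of $\mathcal{R}_\rho(A)$ and observes that cyclic flats survive such
deletions.  What we add is to allow both kinds of steps, from any set
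and in any order.  Our Lemma \ref{lem:reach} plays the role that the
criterion for equality in \cite[Lemma 5.15]{BCF} plays there.

In Section \ref{sec:lattice}, we deduce the theorem.  Besides steps, we
use the classical argument that the minimizers of a submodular function
are closed under union and intersection (see, e.g., \cite{Fujishige}).
A version of that argument appears in \cite{BCF}, where it is carried
out inside $\mathcal{Z}_\rho$; this is what calls for (PZ3) and the
comparison of sums.  We carry it out in $2^E$, where it takes one line
and gives the modular pairs at once, and then we return to
$\mathcal{Z}_\rho$ by taking steps.

We keep the notation of \cite{BCF}, and we cite results in
\cite{BCF,Csirmaz} by their numbers in the arXiv versions.  For
$A\subseteq E$, the set $\cl_\rho(A)$ is the intersection of the flats
that contain $A$, and $\cy_\rho(A)$ is the union of the cyclic subsets
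of $A$.  Nothing about these operators is assumed beyond their
definitions.

\section{Steps between sets in a polymatroid}\label{sec:steps}

Fix a polymatroid $\rho$ on $E$.  The axioms give
\begin{equation}\label{eq:marginal}
  0\leq\rho(Y\cup i)-\rho(Y)\leq\rho(X\cup i)-\rho(X)\leq\rho(i)
  \qquad\text{if } X\subseteq Y\subseteq E-i.
\end{equation}
In particular, an element of rank zero is in every flat.  We name the
changes to a set $X$ for which one of the outer bounds is attained.
\begin{itemize}
\item An \emph{up step} replaces $X$ by $X\cup i$, where $i\in E-X$ and
  $\rho(X\cup i)=\rho(X)$.
\item A \emph{down step} replaces $X$ by $X-i$, where $i\in X$ and
  $\rho(X)-\rho(X-i)=\rho(i)>0$.
\end{itemize}
Thus, the flats are the sets with no up step, and the cyclic sets are
those with no down step.  Write $X\to Y$ if some sequence of steps,
possibly empty, leads from $X$ to $Y$.

A down step lowers the rank, while an up step keeps the rank and
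enlarges the set, so no sequence of steps visits a set twice.  Hence
every sequence of steps is finite, and \emph{for each set $X$ there is a
  cyclic flat $Z$ with $X\to Z$}.

The first lemma records what steps preserve.

\begin{lemma}\label{lem:steps}
  If $X\to Y$, then
  \begin{enumerate}
  \item $Y$ contains every cyclic subset of $X$ and lies in every flat
    that contains $X$, and
  \item $f_A(Y)\leq f_A(X)$ for all $A\subseteq E$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  It is enough to treat a single step.  Consider an up step, with
  $Y=X\cup i$.  If $X\subseteq F\subseteq E-i$, then
  $\rho(F\cup i)=\rho(F)$ by (\ref{eq:marginal}), so $F$ is not a flat.
  This gives (1).  Also, $\rho(Y)=\rho(X)$ and $A-Y\subseteq A-X$, which
  gives (2).

  Now consider a down step, with $Y=X-i$.  If $i\in C\subseteq X$, then
  $\rho(C)-\rho(C-i)=\rho(i)>0$ by (\ref{eq:marginal}), so $C$ is not
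  cyclic.  This gives (1).  Also, $\rho(Y)=\rho(X)-\rho(i)$ and
  $\mu(A-Y)\leq\mu(A-X)+\rho(i)$, which gives (2).
\end{proof}

The second lemma identifies the flats that minimize $f_A$.

\begin{lemma}\label{lem:reach}
  For all $A,B\subseteq E$, we have $f_A(B)\geq\rho(A)$.  If $B$ is a
  flat, then equality holds if and only if $A\to B$.
\end{lemma}

\begin{proof}
  Note that $f_A(A)=\rho(A)$.  Pass from $A$ to $B$ one element at a
  time, adding the elements of $B-A$ and removing those of $A-B$.  If
  $X$ is the current set, then $f_A$ increases by
  $$\rho(X\cup i)-\rho(X)\qquad\text{or}\qquad
  \rho(i)-\bigl(\rho(X)-\rho(X-i)\bigr),$$ according as $i$ is added or
  removed.  Both amounts are nonnegative by (\ref{eq:marginal}), so
  $f_A(B)\geq\rho(A)$.

  If $B$ is a flat and equality holds, then all of these amounts are
  zero, and the removed elements, being outside $B$, have positive rank.
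  So each change is a step, and $A\to B$.  Conversely, if $A\to B$, then
  $f_A(B)\leq f_A(A)$ by Lemma \ref{lem:steps}(2).
\end{proof}

Lemma \ref{lem:reach} has the following immediate consequence.  Since
some cyclic flat can be reached from $A$, it also proves Equation
(\ref{eq:rank}).

\begin{cor}\label{cor:R}
  For $A\subseteq E$, we have
  $\mathcal{R}_\rho(A)=\{Z\in\mathcal{Z}_\rho\,:\,A\to Z\}$.
\end{cor}

\begin{example}
  Take the simple rank-$3$ matroid on $E=\{a,b,c,d,e\}$ whose only lines
  with more than two points are $B=\{a,b,d\}$ and $B'=\{b,c,e\}$.  Let
  $A=\{a,b,c\}$.  From $A$, three down steps lead to $\emptyset$ and two
  up steps lead to $E$.  Adding $d$ and removing $c$ leads to $B$, while
  adding $e$ and removing $a$ leads to $B'$.  So all four cyclic flats
  are in $\mathcal{R}_\rho(A)$.  The set $B\cap B'=\{b\}$ minimizes
  $f_A$ but is not cyclic; one down step takes it to the meet
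  $\emptyset$ of $B$ and $B'$.
\end{example}

\section{The lattice of cyclic flats that give the rank of a
  set}\label{sec:lattice}

We now prove the theorem of Bonin, Chun, and Fife.  The bottom, top,
joins, and meets of $\mathcal{R}_\rho(A)$ are all found in the same way:
start at a suitable set, take steps until none is left, and use Lemma
\ref{lem:steps}(1) to recognize the result.

\begin{thm}\label{thm:main}
  If $\rho$ is a polymatroid on $E$ and $A\subseteq E$, then
  \begin{enumerate}
  \item[(I)] $\mathcal{R}_\rho(A)$ contains both
    $\cl_\rho(\cy_\rho(A))$ and $\cy_\rho(\cl_\rho(A))$,
  \item[(II)] each $B\in\mathcal{R}_\rho(A)$ satisfies
    $\cl_\rho(\cy_\rho(A))\subseteq B\subseteq\cy_\rho(\cl_\rho(A))$,
  \item[(III)] $\mathcal{Z}_\rho$ is a lattice, and
    $\mathcal{R}_\rho(A)$ is closed under its join and meet, and
  \item[(IV)] any two members of $\mathcal{R}_\rho(A)$ form a modular
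    pair.
  \end{enumerate}
\end{thm}

\begin{proof}
  Starting at $A$, take down steps for as long as possible.  The result
  is a cyclic subset of $A$ that, by Lemma \ref{lem:steps}(1), contains
  all cyclic subsets of $A$, so it is $\cy_\rho(A)$.  Likewise, taking
  only up steps leads to the least flat containing $A$, which is
  $\cl_\rho(A)$.  Continue from these two sets to cyclic flats:
  $$A\to\cy_\rho(A)\to Z\qquad\text{and}\qquad A\to\cl_\rho(A)\to Z'.$$
  By Lemma \ref{lem:steps}(1), $Z$ is the least flat containing the
  cyclic set $\cy_\rho(A)$, and $Z'$ is the greatest cyclic subset of
  the flat $\cl_\rho(A)$.  That is, $Z=\cl_\rho(\cy_\rho(A))$ and
  $Z'=\cy_\rho(\cl_\rho(A))$, so Corollary \ref{cor:R} gives (I).

  If $B\in\mathcal{R}_\rho(A)$, then $A\to B$, so
  $\cy_\rho(A)\subseteq B\subseteq\cl_\rho(A)$ by Lemma
  \ref{lem:steps}(1).  As $B$ is both a flat and cyclic, (II) follows.

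  Next, given any $B,B'\in\mathcal{Z}_\rho$, choose cyclic flats $J$ and
  $K$ with
  $$B\cup B'\to J\qquad\text{and}\qquad B\cap B'\to K.$$
  By Lemma \ref{lem:steps}(1), $J$ contains the cyclic sets $B$ and $B'$
  and lies in every flat that contains both.  Similarly, $K$ lies in the
  flats $B$ and $B'$ and contains every cyclic set that lies in both.
  So $J$ and $K$ are the join and meet of $B$ and $B'$ in
  $\mathcal{Z}_\rho$, which is therefore a lattice.

  Finally, assume that $B,B'\in\mathcal{R}_\rho(A)$.  Since $\mu$ is
  additive,
  $$\mu(A-B)+\mu(A-B')=
  \mu\bigl(A-(B\cup B')\bigr)+\mu\bigl(A-(B\cap B')\bigr).$$ Adding this
  to the submodular inequality for $B$ and $B'$, and then using Lemmas
  \ref{lem:steps}(2) and \ref{lem:reach}, we get
  $$2\rho(A)=f_A(B)+f_A(B')\geq f_A(B\cup B')+f_A(B\cap B')
  \geq f_A(J)+f_A(K)\geq 2\rho(A).$$ Thus, equality holds throughout.
  Equality in the first inequality is (IV).  Since neither $f_A(J)$ nor
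  $f_A(K)$ is less than $\rho(A)$, equality in the last one puts $J$ and
  $K$ in $\mathcal{R}_\rho(A)$, which completes (III).
\end{proof}

With Corollary \ref{cor:R}, parts (I) and (II) also tell us when the
choice of steps does not matter.

\begin{cor}
  All maximal sequences of steps from $A$ end at the same set if and
  only if $\cl_\rho(\cy_\rho(A))=\cy_\rho(\cl_\rho(A))$.
\end{cor}

\begin{thebibliography}{9}

\bibitem{AD} G.~N. Alfarano and S.~Degen, Latroids on Young's lattice,
  preprint, 2026, arXiv:2611.15501.

\bibitem{BCF} J.~E. Bonin, C.~Chun, and T.~Fife, The natural matroid of
  an integer polymatroid, \emph{SIAM J. Discrete Math.} \textbf{37}
  (2023); arXiv:2209.03786.

\bibitem{BdM} J.~E. Bonin and A.~de Mier, The lattice of cyclic flats of
  a matroid, \emph{Ann. Comb.} \textbf{12} (2008), 155--170.

\bibitem{BF} E.~Byrne and A.~Fulcher, The cyclic flats of
  $\mathcal{L}$-polymatroids, arXiv:2312.05522.

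\bibitem{Csirmaz} L.~Csirmaz, Cyclic flats of a polymatroid, \emph{Ann.
    Comb.} \textbf{24} (2020), 637--648; arXiv:1910.05756.

\bibitem{Fujishige} S.~Fujishige, \emph{Submodular Functions and
    Optimization}, second edition, Annals of Discrete Mathematics 58,
  Elsevier, Amsterdam, 2005.

\end{thebibliography}

\end{document}
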